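\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dto}{\stackrel{D}{\rightarrow}}
\newcommand{\RdCov}{\mathrm{RdCov}}
\newcommand{\RJdCov}{\mathrm{RJdCov}}

\title[The Null Distribution of Rank Joint Distance Covariance]{A Short Derivation of the Asymptotic Null Distribution of Rank Joint Distance Covariance}
\author{Claude}
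\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We revisit the limit theorem behind the distribution-free test of joint independence of Niu and Bhattacharya. It states that under the null hypothesis the rank distance covariances of all subsets of $r$ random vectors converge jointly to the squared norms of independent Gaussian processes. The original proof combines a combinatorial central limit theorem for several permutations with empirical process theory. We give a short proof that needs neither. Since the statistic is distribution-free, the data may be taken to be uniform, and then a typical observation is close to its own rank. An exact identity shows that replacing ranks by observations costs the same, in mean square and up to $O(1/n)$, for the whole normalized sum as for one summand. What remains is a sum of i.i.d.\ terms. The argument also covers reference distributions with only a first moment, and contiguous alternatives.
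\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_r$ be random vectors in $\R^{d_1},\ldots,\R^{d_r}$, with absolutely continuous laws $\mu_1,\ldots,\mu_r$ and joint law $\mu$. In {\it joint independence testing} one uses $n$ independent observations from $\mu$ to decide between
\begin{align}\label{eq:H0}
H_0:\mu=\mu_1\otimes\cdots\otimes\mu_r\qquad\text{and}\qquad H_1:\mu\neq\mu_1\otimes\cdots\otimes\mu_r .
\end{align}
For real variables, rank tests of \eqref{eq:H0} are classical. Hoeffding \cite{hoeffding} treated two variables, and Deheuvels \cite{deheuvels} split the problem for $r$ variables into asymptotically independent pieces indexed by subsets. For vectors, the distance covariance of Sz\'ekely, Rizzo and Bakirov \cite{srb} has been extended to $r>2$ along the same lines \cite{bilodeau,bottcher,chakraborty}, but the null distributions of these statistics depend on the marginals.

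Ranks defined by optimal transport (OT) \cite{chernozhukov,hallin} remove this dependence, at the price of making the observations dependent. For $r=2$ the null limit of the rank distance covariance was obtained by Deb and Sen \cite{debsen} using Stein's method, and by Shi, Drton and Han \cite{sdh} using a combinatorial non-central limit theorem. Shi, Hallin, Drton and Han \cite{shdh} then simplified the derivation with a H\'ajek representation, which reduces it to the convergence of empirical rank maps and the theory of degenerate $U$-statistics.

For general $r$, Niu and Bhattacharya \cite{nb} introduced the {\it rank joint distance covariance} ($\RJdCov$). Their main theorem \cite[Theorem 3.7]{nb} gives the joint null limit of its $2^r-r-1$ components. The proof \cite[Appendices A and C]{nb} has four stages: a combinatorial central limit theorem (CLT) for several independent permutations, proved by exchangeable pairs; finite-dimensional convergence of an empirical process; stochastic equicontinuity; and truncation of a singular integral at zero and at infinity. They also point out a second route, through a H\'ajek representation at each fixed value of the integration variable \cite[Proposition 4.5 and Remark 4.6]{nb}. This trades the first stage for the convergence theorem for empirical rank maps. Being pointwise, it leaves the last two stages in place.

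In this paper we prove the same theorem, under the same hypotheses, from the ordinary multivariate CLT. The proof has the following features:

\begin{itemize}
\item {\it No population rank maps}: We take the data to be uniform on the cube. The ranks are by definition the cheapest matching of the data to the grid, so it is enough to exhibit one cheap matching (Lemma \ref{lm:matching}).

\item {\it No limit theory for permutations}: Exchangeability gives an exact formula for the mean square distance between the rank process and a sum of i.i.d.\ terms (Proposition \ref{ppn:hajek}). The computation is the same for every $r$.

\item {\it No equicontinuity or truncation}: That distance is measured in the Hilbert norm whose square is the test statistic. The theorem therefore follows by continuous mapping, with no expansion into $U$-statistics.
\end{itemize}

The ingredients have well-known sources. Comparing a rank statistic in mean square with a sum built from the underlying uniform variables is H\'ajek's method \cite{hajek}. The use of a zero-sum constraint to evaluate off-diagonal moments is standard, and it appears in the two closest arguments, those of \cite{shdh} and \cite[Appendix E.1]{nb}. The Hilbert space view of distance covariance is developed in \cite{lyons,sejdinovic}. Our contribution is to carry out the comparison in norm and directly with an i.i.d.\ sum, where it reduces to the single identity \eqref{eq:identity} and makes the other stages unnecessary.

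Section \ref{sec:measures} defines the statistic and Section \ref{sec:null} states the theorem, which is proved in Appendix \ref{sec:H0pf}. Section \ref{sec:extensions} records two extensions that play no part in that proof.

\section{Rank-Based Joint Independence Measures}\label{sec:measures}

This section sets up the Hilbert spaces (Section \ref{sec:notation}), the ranks (Section \ref{sec:ranks}) and the test statistic (Section \ref{sec:statistic}).

\subsection{Notations}\label{sec:notation}

Let $r\geq2$ and $n\geq 2$, write $\iota=\sqrt{-1}$, and let $\cT$ be the family of subsets of $\{1,\ldots,r\}$ with at least two elements. For nonempty $S\subseteq\{1,\ldots,r\}$ put $d_S=\sum_{i\in S}d_i$ and $w_S=\bigotimes_{i\in S}w_i$, where $w_i$ is the measure on $\R^{d_i}$ given by
$$\mathrm d w_i=\frac{\mathrm d t}{c_{d_i}\|t\|^{1+d_i}},\qquad c_d=\frac{\pi^{(1+d)/2}}{\Gamma((1+d)/2)} .$$
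Let $\HH_S$ consist of the complex-valued $f\in L^2(w_S)$ with $f(-\bm t)=\overline{f(\bm t)}$. As $w_S$ is symmetric, $\langle f,g\rangle_S=\int f\bar g\dd w_S$ is real on $\HH_S$, which is thus a real separable Hilbert space. We write $i$ for $\{i\}$ in subscripts. For $f_i\in\HH_i$, denote the function $\bm t=(t_i)_{i\in S}\mapsto\prod_{i\in S}f_i(t_i)$ by $\bigotimes_{i\in S}f_i$. By Fubini's theorem,
\begin{align}\label{eq:product}
\Big\langle\bigotimes_{i\in S}f_i,\bigotimes_{i\in S}g_i\Big\rangle_S=\prod_{i\in S}\langle f_i,g_i\rangle_i .
\end{align}
For $x\in\R^{d_i}$ let $\psi_i(x)$ be the function $t\mapsto1-e^{\iota\langle t,x\rangle}$. The formula $\int(1-\cos\langle t,x\rangle)\dd w_i=\|x\|$ of \cite[Lemma 1]{srb} shows that $\psi_i(x)\in\HH_i$, with
\begin{align}\label{eq:psi}
\|\psi_i(x)\|_i^2=2\|x\|\qquad\text{and}\qquad\|\psi_i(x)-\psi_i(y)\|_i^2=2\|x-y\| .
\end{align}

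\subsection{Multivariate Ranks}\label{sec:ranks}

Let $\nu_i=\mathrm{Unif}([0,1]^{d_i})$. For each $n$ fix a grid $\cH_{i,n}$ of $n$ points in $[0,1]^{d_i}$, for example the first $n$ Halton points, and let $\nu_{i,n}$ be its empirical distribution.

\begin{assumption}\label{assumption:U}
For $1\leq i\leq r$, we have $\nu_{i,n}\to\nu_i$ weakly as $n\to\infty$.
\end{assumption}

Let $\bm X_a=(X_1^{(a)},\ldots,X_r^{(a)})$, $1\leq a\leq n$, be i.i.d.\ with law $\mu$. The {\it ranks} $(\hat R_i^{(1)},\ldots,\hat R_i^{(n)})$ of the $i$-th variable are the rearrangement of $\cH_{i,n}$ that minimizes
\begin{align}\label{eq:cost}
\frac1n\sum_{a=1}^n\|X_i^{(a)}-\hat R_i^{(a)}\|^2 .
\end{align}
The following property is well known \cite{debsen,hallin}. We include its proof.

\begin{proposition}\label{ppn:ranks}
For each $i$, the pairs $(\hat R_i^{(a)},X_i^{(a)})$, $1\leq a\leq n$, are exchangeable, and the ranks form a uniformly random rearrangement of $\cH_{i,n}$. Consequently, under $H_0$ the joint law of all the ranks does not depend on $\mu_1,\ldots,\mu_r$.
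\end{proposition}

\begin{proof}
Two different rearrangements have the same cost \eqref{eq:cost} only if the data lie on a hyperplane of $\R^{nd_i}$. By absolute continuity the minimizer is almost surely unique, so permuting the observations permutes the ranks in the same way. This gives exchangeability, and an exchangeable rearrangement of a fixed list is uniform. Under $H_0$ the $r$ rearrangements are independent.
\end{proof}

\subsection{The Test Statistic}\label{sec:statistic}

For $S\in\cT$, the sample {\it rank distance covariance} of $\bm X_S=(X_i)_{i\in S}$ is defined in \cite{nb} by
\begin{align}\label{eq:RdCov}
\RdCov_n^2(\bm X_S)=\int_{\R^{d_S}}\bigg|\frac1n\sum_{a=1}^n\prod_{i\in S}\bigg(\frac1n\sum_{b=1}^ne^{\iota\langle t_i,\hat R_i^{(b)}\rangle}-e^{\iota\langle t_i,\hat R_i^{(a)}\rangle}\bigg)\bigg|^2\dd w_S .
\end{align}
Given non-negative weights $\bm C=(C_2,\ldots,C_r)$, the test rejects for large values of
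$$\RJdCov_n^2(\bm X;\bm C)=\sum_{S\in\cT}C_{|S|}\RdCov_n^2(\bm X_S).$$
The inner average in \eqref{eq:RdCov} runs over the whole grid, so it equals $\E\, e^{\iota\langle t_i,\hat R_i^{(a)}\rangle}$. Hence, with
\begin{align}\label{eq:hat}
\hat\xi_i^{(a)}=\psi_i(\hat R_i^{(a)})-\E\psi_i(\hat R_i^{(a)}),\qquad
\hat V_S^{(a)}=\bigotimes_{i\in S}\hat\xi_i^{(a)},\qquad
\hat W_{S,n}=\frac1{\sqrt n}\sum_{a=1}^n\hat V_S^{(a)},
\end{align}
we have
\begin{align}\label{eq:norm}
n\RdCov_n^2(\bm X_S)=\|\hat W_{S,n}\|_S^2 .
\end{align}

\section{Asymptotic Null Distribution}\label{sec:null}

\subsection{The Limit Theorem}

The limit is expressed through the following processes, where $\phi_i$ denotes the characteristic function of $\nu_i$.

\begin{definition}\label{defn:Z}
Let $\{Z_S(\bm t):\bm t\in\R^{d_S}\}$, for $S\in\cT$, be independent, jointly measurable, centered complex Gaussian processes with $Z_S(-\bm t)=\overline{Z_S(\bm t)}$ and
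\begin{align}\label{eq:K}
\E\big[Z_S(\bm t)\overline{Z_S(\bm t')}\big]=K_S(\bm t,\bm t'):=\prod_{i\in S}\big(\phi_i(t_i-t_i')-\phi_i(t_i)\phi_i(-t_i')\big).
\end{align}
\end{definition}

\begin{theorem}[{Niu and Bhattacharya \cite[Theorem 3.7]{nb}}]\label{thm:H0}
Under $H_0$ and Assumption \ref{assumption:U}, as $n\to\infty$,
\begin{align}\label{eq:limit}
\big\{n\RdCov_n^2(\bm X_S)\big\}_{S\in\cT}\dto\bigg\{\int_{\R^{d_S}}|Z_S(\bm t)|^2\dd w_S\bigg\}_{S\in\cT}.
\end{align}
In particular, for all non-negative weights $\bm C$,
\begin{align}\label{eq:limitsum}
n\RJdCov_n^2(\bm X;\bm C)\dto\sum_{S\in\cT}C_{|S|}\int_{\R^{d_S}}|Z_S(\bm t)|^2\dd w_S .
\end{align}
\end{theorem}

We outline the argument in Section \ref{sec:outline} and give it in full in Appendix \ref{sec:H0pf}.

\begin{remark}
Two points are implicit in the statement in \cite{nb}: the square on the left of \eqref{eq:limit}, and the symmetry $Z_S(-\bm t)=\overline{Z_S(\bm t)}$. The symmetry is inherited from $\hat W_{S,n}$. It must be stated because \eqref{eq:K} alone does not determine the law of a complex Gaussian process.
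\end{remark}

\begin{remark}
The theorem also applies to random grids that are independent of the data and satisfy Assumption \ref{assumption:U} almost surely. One conditions on the grids and uses bounded convergence.
\end{remark}

\subsection{H\'ajek Representation and Proof Outline}\label{sec:outline}

We compare the ranks with i.i.d.\ points through a coupling of the following kind.

\begin{definition}\label{defn:coupling}
An {\it exchangeable coupling} consists of $r$ independent sequences $(\hat R_i^{(a)},U_i^{(a)})_{1\leq a\leq n}$, one for each $1\leq i\leq r$, such that in the $i$-th sequence
\begin{itemize}
\item the $n$ pairs are exchangeable,
\item $(\hat R_i^{(a)})_{1\le a\le n}$ is a rearrangement of $\cH_{i,n}$, and $(U_i^{(a)})_{1\le a\le n}$ is i.i.d.\ with law $\nu_i$.
\end{itemize}
\end{definition}

In any such coupling the $\hat R_i^{(a)}$ have the null law of the ranks. Alongside \eqref{eq:hat}, define
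\begin{align}\label{eq:iid}
\xi_i^{(a)}=\psi_i(U_i^{(a)})-\E\psi_i(U_i^{(a)}),\qquad
V_S^{(a)}=\bigotimes_{i\in S}\xi_i^{(a)},\qquad
W_{S,n}=\frac1{\sqrt n}\sum_{a=1}^nV_S^{(a)} .
\end{align}
The summands $V_S^{(a)}$ are i.i.d.\ and centered, and they are square integrable by \eqref{eq:product} and \eqref{eq:psi}. From now on an omitted superscript means $a=1$.

\begin{proposition}\label{ppn:hajek}
Let $S\in\cT$ and $\varepsilon_n=(-1)^{|S|}/(n-1)^{|S|-1}$. Every exchangeable coupling satisfies
\begin{align}\label{eq:identity}
\E\|\hat W_{S,n}-W_{S,n}\|_S^2=(1+\varepsilon_n)\,\E\|\hat V_S-V_S\|_S^2-\varepsilon_n\,\E\|V_S\|_S^2 .
\end{align}
If $\E\|\hat R_i-U_i\|\to0$ for each $i$, then both sides tend to zero.
\end{proposition}

Theorem \ref{thm:H0} now follows in three steps:
\begin{itemize}
\item For uniform data, the ranks and the observations form an exchangeable coupling with $\E\|\hat R_i-U_i\|\to0$ (Section \ref{sec:matching}).
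\item By Proposition \ref{ppn:hajek}, we may replace $\hat W_{S,n}$ with $W_{S,n}$ in \eqref{eq:norm} (Section \ref{sec:hajekpf}).
\item The i.i.d.\ sum $(W_{S,n})_{S\in\cT}$ converges in law to $(Z_S)_{S\in\cT}$ (Section \ref{sec:iid}).
\end{itemize}

\section{Other Reference Distributions and Local Power}\label{sec:extensions}

Other choices of the coupling give two further results, both proved in Appendix \ref{sec:extensionspf}. It is remarked in \cite[Remark 2.7]{nb} that the uniform law may be replaced by a reference distribution with finite moments. One moment is enough.

\begin{proposition}\label{ppn:reference}
For $1\le i\le r$, let $\nu_i$ be any absolutely continuous law on $\R^{d_i}$, and let the grids $\cH_{i,n}\subset\R^{d_i}$ satisfy $\nu_{i,n}\to\nu_i$ weakly and $\int\|x\|\dd\nu_{i,n}\to\int\|x\|\dd\nu_i<\infty$. Then \eqref{eq:limit} and \eqref{eq:limitsum} hold under $H_0$.
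\end{proposition}

For local alternatives we return to uniform $\nu_i$. Let $R_{\mu_i}$ be the population rank map, that is, the gradient of a convex function that pushes $\mu_i$ forward to $\nu_i$.

\begin{proposition}\label{ppn:local}
Let Assumption \ref{assumption:U} hold and let $\mu=\mu_1\otimes\cdots\otimes\mu_r$. Let $\mu^{(n)}$ be absolutely continuous alternatives whose $n$-sample likelihood ratios $L_n$ with respect to $\mu$ satisfy, under $\mu$,
\begin{align}\label{eq:LAN}
\log L_n=\frac1{\sqrt n}\sum_{a=1}^n\ell(\bm X_a)-\frac\gamma2+o_P(1),\qquad\E_\mu\ell=0,\quad\gamma=\E_\mu\ell^2<\infty .
\end{align}
Then under $\mu^{(n)}$ the limits \eqref{eq:limit} and \eqref{eq:limitsum} hold with $Z_S+m_S$ in place of $Z_S$, where
$$m_S(\bm t)=\E_\mu\Big[\ell(\bm X)\prod_{i\in S}\big(\phi_i(t_i)-e^{\iota\langle t_i,R_{\mu_i}(X_i)\rangle}\big)\Big].$$
\end{proposition}

The expansion \eqref{eq:LAN} is a property of the alternatives alone. It is checked for mixture and Konijn alternatives in \cite[Appendix E]{nb}, and for these Proposition \ref{ppn:local} gives the limits of \cite[Theorems 4.1 and 4.4]{nb}.

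\appendix

\section{Proof of Theorem \ref{thm:H0}}\label{sec:H0pf}

\subsection{The Coupling}\label{sec:matching}

By Proposition \ref{ppn:ranks} we may assume that $\mu_i=\nu_i$ for every $i$. By the same proposition, the ranks together with $U_i^{(a)}:=X_i^{(a)}$ then form an exchangeable coupling.

\begin{lemma}\label{lm:matching}
In this coupling $\E\|\hat R_i-U_i\|^2\to0$, and hence $\E\|\hat R_i-U_i\|\to0$.
\end{lemma}

\begin{proof}
Let $\hat\nu_{i,n}$ be the empirical distribution of $U_i^{(1)},\ldots,U_i^{(n)}$. Partition $[0,1]^{d_i}$ into cubes $Q$ of side $1/m$. Match as many observations as possible to grid points in the same cube, and match the rest arbitrarily. The ranks cost no more than this matching, so by exchangeability
$$\E\|\hat R_i-U_i\|^2=\E\bigg[\frac1n\sum_{a=1}^n\|\hat R_i^{(a)}-U_i^{(a)}\|^2\bigg]\leq\frac{d_i}{m^2}+d_i\sum_Q\E\big|\hat\nu_{i,n}(Q)-\nu_{i,n}(Q)\big| .$$
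Here $\E|\hat\nu_{i,n}(Q)-\nu_i(Q)|\leq n^{-1/2}$. Also $\nu_{i,n}(Q)\to\nu_i(Q)$ by Assumption \ref{assumption:U}, because $\nu_i(\partial Q)=0$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{ppn:hajek}}\label{sec:hajekpf}

Let $\zeta$ stand for either $\hat\xi$ or $\xi$. By exchangeability, $\E\langle\hat\xi_i^{(a)},\zeta_i^{(b)}\rangle_i$ depends on $(a,b)$ only through whether $a=b$. Since $\sum_a\hat\xi_i^{(a)}=0$, it follows that
$$\E\langle\hat\xi_i^{(a)},\zeta_i^{(b)}\rangle_i=-\frac1{n-1}\,\E\langle\hat\xi_i,\zeta_i\rangle_i\qquad\text{for }a\neq b .$$
Multiply these equations over $i\in S$, using \eqref{eq:product} and the independence of the $r$ sequences. In the expansions of $\E\|\hat W_{S,n}\|_S^2$ and $\E\langle\hat W_{S,n},W_{S,n}\rangle_S$, each of the $n(n-1)$ off-diagonal terms is then $(-1/(n-1))^{|S|}$ times a diagonal term. Therefore
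$$\E\|\hat W_{S,n}\|_S^2=(1+\varepsilon_n)\E\|\hat V_S\|_S^2,\qquad\E\langle\hat W_{S,n},W_{S,n}\rangle_S=(1+\varepsilon_n)\E\langle\hat V_S,V_S\rangle_S .$$
Moreover $\E\|W_{S,n}\|_S^2=\E\|V_S\|_S^2$, as the $V_S^{(a)}$ are i.i.d.\ and centered. These three equations give \eqref{eq:identity}.

Now suppose that $\E\|\hat R_i-U_i\|\to0$ for each $i$. Centering does not increase a second moment, so by \eqref{eq:psi}
$$\E\|\hat\xi_i-\xi_i\|_i^2\leq\E\|\psi_i(\hat R_i)-\psi_i(U_i)\|_i^2=2\,\E\|\hat R_i-U_i\|\to0 .$$
Thus $\E\|\hat\xi_i\|_i^2$ and $\E\langle\hat\xi_i,\xi_i\rangle_i$ both tend to $\E\|\xi_i\|_i^2$, which does not depend on $n$. Consequently
$$\E\|\hat V_S-V_S\|_S^2=\prod_{i\in S}\E\|\hat\xi_i\|_i^2-2\prod_{i\in S}\E\langle\hat\xi_i,\xi_i\rangle_i+\prod_{i\in S}\E\|\xi_i\|_i^2\to0 .$$
Finally $\varepsilon_n\to0$ because $|S|\geq2$, so the right side of \eqref{eq:identity} tends to zero. \hfill$\Box$

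\subsection{Completing the Proof}\label{sec:iid}

We use the textbook CLT for i.i.d.\ sums in a Hilbert space (see \cite[Section 1.8]{vw}), and recall its proof for completeness.

\begin{lemma}\label{lm:clt}
Let $V^{(1)},V^{(2)},\ldots$ be i.i.d.\ copies of a centered random element $V$ of a real separable Hilbert space, with $\E\|V\|^2<\infty$. Let $Z$ be a random element with $\langle Z,f\rangle\sim N(0,\E\langle V,f\rangle^2)$ for every $f$. Then $W_n:=n^{-1/2}\sum_{a=1}^nV^{(a)}\dto Z$.
\end{lemma}

\begin{proof}
Let $P_k$ project onto the first $k$ vectors of an orthonormal basis. The multivariate CLT gives $P_kW_n\dto P_kZ$. By Parseval's identity, $\E\|W_n-P_kW_n\|^2$ and $\E\|Z-P_kZ\|^2$ both equal $\delta_k^2:=\E\|V-P_kV\|^2$. Hence $\limsup_n|\E g(W_n)-\E g(Z)|\leq2\delta_k$ for every bounded $1$-Lipschitz $g$, and $\delta_k\to0$ as $k\to\infty$.
\end{proof}

We apply this in $\HH=\bigoplus_{S\in\cT}\HH_S$ to $V=(V_S)_{S\in\cT}$ and $Z=(Z_S)_{S\in\cT}$. The factors $\xi_i(t)=\phi_i(t)-e^{\iota\langle t,U_i\rangle}$ are independent and centered, so
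$$\E\big[V_S(\bm t)\overline{V_{S'}(\bm t')}\big]=\begin{cases}K_S(\bm t,\bm t')&\text{if }S=S',\\0&\text{if }S\neq S'.\end{cases}$$
In the second case some index lies in exactly one of $S$ and $S'$, and its factor has mean zero. So $V$ and $Z$ have the same covariance function. By Fubini's theorem, $\E\|Z\|^2=\E\|V\|^2<\infty$, so that $Z\in\HH$ almost surely, and $\E|\langle Z,f\rangle|^2=\E|\langle V,f\rangle|^2$ for all $f\in\HH$. The real variable $\langle Z,f\rangle$ is centered Gaussian, being a mean square convergent integral of a centered Gaussian process.

Lemma \ref{lm:clt} now gives $(W_{S,n})_{S\in\cT}\dto Z$ in $\HH$. By Lemma \ref{lm:matching}, Proposition \ref{ppn:hajek} and Slutsky's lemma, also $(\hat W_{S,n})_{S\in\cT}\dto Z$. Applying the continuous map $f\mapsto(\|f_S\|_S^2)_{S\in\cT}$ and recalling \eqref{eq:norm}, we obtain \eqref{eq:limit}. Taking the weighted sum gives \eqref{eq:limitsum}. \hfill$\Box$

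\section{Proofs of the Results in Section \ref{sec:extensions}}\label{sec:extensionspf}

\subsection{Proof of Proposition \ref{ppn:reference}}

Apart from Lemma \ref{lm:matching}, Appendix \ref{sec:H0pf} uses uniformity only to ensure that $\E\|\psi_i(U_i)\|_i^2=2\E\|U_i\|$ is finite. So it suffices to construct an exchangeable coupling with $\E\|\hat R_i-U_i\|\to0$. We do this independently for each $i$, and drop the index $i$.

Let $h_1,\ldots,h_n$ be the grid, and let $Y_1,\ldots,Y_n$ be i.i.d.\ from $\nu$, with empirical distribution $\hat\nu_n$. Let $\sigma$ be the lexicographically first permutation minimizing $\sum_a\|h_a-Y_{\sigma(a)}\|$. With $\pi$ an independent uniform permutation, set
$$\hat R^{(a)}=h_{\pi(a)},\qquad U^{(a)}=Y_{\sigma(\pi(a))}.$$
These pairs are exchangeable. The $U^{(a)}$ are i.i.d.\ from $\nu$, because $\sigma\circ\pi$ is independent of $Y_1,\ldots,Y_n$.

Partition $B=[-M,M]^d$ into finitely many cubes $Q$ of diameter at most $\delta$. Match within cubes as in Lemma \ref{lm:matching}, and use $\|x-y\|\leq\|x\|+\|y\|$ for the remaining pairs. This gives
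$$\E\|\hat R-U\|\leq\delta+M\sqrt d\sum_Q\E|\hat\nu_n(Q)-\nu_n(Q)|+\int_{B^c}\|x\|\dd\nu+\int_{B^c}\|x\|\dd\nu_n .$$
By weak convergence and convergence of first moments, the right side tends to $\delta+2\int_{B^c}\|x\|\dd\nu$. Now let $\delta\to0$ and $M\to\infty$. \hfill$\Box$

\subsection{Proof of Proposition \ref{ppn:local}}

Here the coupling must involve the actual data. We use two published results.
\begin{itemize}
\item Under Assumption \ref{assumption:U} and for absolutely continuous $\mu_i$, we have $\frac1n\sum_a\|\hat R_i^{(a)}-R_{\mu_i}(X_i^{(a)})\|\to0$ almost surely \cite[Theorem 2.1]{debsen}.
\item Let $T_n$ take values in a separable metric space. If $(T_n,\log L_n)\dto(T,\Lambda)$ under the null and $\E e^\Lambda=1$, then under the alternatives the law of $T_n$ converges weakly to $\E[\bm 1\{T\in\cdot\}e^\Lambda]$ (Le Cam's first and third lemmas \cite[Section 3.10]{vw}).
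\end{itemize}

Under $\mu$, the ranks and $U_i^{(a)}=R_{\mu_i}(X_i^{(a)})$ form an exchangeable coupling. The first result and bounded convergence give $\E\|\hat R_i-U_i\|\to0$. By Proposition \ref{ppn:hajek}, \eqref{eq:LAN} and Lemma \ref{lm:clt} in $\HH\oplus\R$,
$$\big((\hat W_{S,n})_{S\in\cT},\,\log L_n\big)\dto(Z,\,G-\gamma/2),$$
where $(Z,G)$ is centered Gaussian with the covariance of $(V,\ell(\bm X_1))$. Put $m=(m_S)_{S\in\cT}=\E[\ell(\bm X_1)V]$. For $f\in\HH$ we have $\E[G\langle Z,f\rangle]=\langle m,f\rangle$, and so
$$\E\big[e^{\iota\langle Z,f\rangle}e^{G-\gamma/2}\big]=\exp\Big(\iota\langle m,f\rangle-\tfrac12\E\langle Z,f\rangle^2\Big)=\E\, e^{\iota\langle Z+m,f\rangle}.$$
By the second result, $(\hat W_{S,n})_{S\in\cT}\dto Z+m$ under $\mu^{(n)}$. The claim follows from \eqref{eq:norm}. \hfill$\Box$

\end{document}
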